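# Elementary proofs of the Cauchy identity and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Korotkikh's skew Cauchy identity for inhomogeneous spin $q$-Whittaker polynomials, with all parameters free. It uses neither quantum groups nor the Yang–Baxter equation. We iterate a single matrix relation, which compares two ways of changing a basis of polynomials in one variable. We also give self-contained proofs of the accompanying results: the interpolation characterization, the classification of perfect grids, and the formulas for the $q$-Hahn intertwiners in every rank.

## 1. Introduction

### 1.1. Overview

*Inhomogeneous spin $q$-Whittaker polynomials* deform the $t=0$ Macdonald polynomials by two infinite families of parameters $\mathcal A=(a_0,a_1,\dots)$ and $\mathcal B=(b_0,b_1,\dots)$. Borodin and Korotkikh [BK21] defined them, extending [BW17], [MP20], and proved a Cauchy identity when all $b_j=1$. The general identity is due to Korotkikh [Kor24]. It has since appeared in work on orthogonality [Muc25] and on Littlewood identities [GK26].

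The proof in [Kor24] is the only one we know in this generality. It identifies the vertex weights with intertwiners of $U_q'(\widehat{\mathfrak{sl}}_2)$-modules and derives a modified Yang–Baxter equation from the generic irreducibility of triple tensor products. It then moves a fused $R$-matrix across two rows and removes it at the boundary by analytic continuation.

Our main purpose is to replace this by an elementary argument. We also reprove the three other principal theorems of [Kor24]. All four statements below are Korotkikh's, and no proof here relies on a result of that paper.

### 1.2. Cauchy identity

**Theorem A** (Theorem 3.1 in the text; [Kor24, Theorem 5.8]). *The skew Cauchy identity holds for arbitrary $\mathcal A,\mathcal B$. In particular,*
$$\sum_\lambda \mathbb F_\lambda(x_1,\dots,x_n\mid\mathcal A,\mathcal B)\,\mathbb F^*_\lambda(y_1,\dots,y_m\mid\overline{\mathcal B},\overline{\mathcal A})=\prod_{i=1}^n\prod_{j=1}^m\frac{(a_iy_j;q)_\infty(x_i/b_j;q)_\infty}{(x_iy_j;q)_\infty(a_i/b_j;q)_\infty}.$$

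For $n=m=1$, the two sides of the skew identity are essentially entries of matrix products $P_1P_2\cdots$ and $Q_1Q_2\cdots$, with one factor for each row of the partitions. We show that a single Toeplitz matrix $Z$ satisfies $ZP_r=Q_rZ$ for every $r$, and the theorem follows.

This relation is a Sears-type ${}_4\phi_3$ transformation. Up to diagonal factors it is also the rank one case of the equality of two $R$-matrix formulas in [Kor24, Proposition 3.2]. Our point is that it suffices by itself. We prove it by Rosengren's change-of-basis method [Ros03]. Passing a factor along a chain is the usual train argument, and row-by-row refinements of the ordinary $q$-Whittaker identity occur in [MaP15].

### 1.3. Interpolation properties

**Theorem B** (Theorem 3.3 in the text; [Kor24, Theorem 5.12]). *Within an explicit finite-dimensional space, $\mathbb F_\lambda$ is determined up to a scalar by vanishing at the points $(a_1q^{\mu_1-\mu_2},\dots,a_nq^{\mu_n})$ with $|\mu|\le|\lambda|$, $\mu\ne\lambda$.*

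**Theorem C** (Theorem 4.1 in the text; [Kor24, Theorem 6.2]). *For $n\ge3$, a grid $(f_1(\mu_1-\mu_2),\dots,f_n(\mu_n))$ is perfect exactly when the values $f_i(k)$ are all distinct and $f_i(k+1)=qf_i(k)+d$ for some constants $q,d$.*

We deduce Theorem B from Theorem A as in [Kor24]. For Theorem C, one coefficient of a Newton expansion replaces the Pieri rule, the explicit low-degree polynomials and the case analysis used there.

### 1.4. Intertwining operators

**Theorem D** (Theorem 5.1 in the text; [Kor24, Theorem 3.1]). *For generic parameters the $U_q'(\widehat{\mathfrak{sl}}_{n+1})$-module $V^{a_1}_{b_1}\otimes V^{a_2}_{b_2}$ is irreducible, and the $q$-Hahn weights give isomorphisms exchanging $a_1\leftrightarrow a_2$ or $b_1\leftrightarrow b_2$.*

As in [Kor24], we check the intertwining property on generators, but one computation covers all of them. Irreducibility is proved directly, without Drinfeld's presentation or Chari's theorem on tensor products.

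### 1.5. Layout of the paper

Section 2 proves the relation $ZP=QZ$. Section 3 contains Theorems A and B, and the proof of Theorem A is complete at the end of Section 3.2. Section 4 proves Theorem C. Section 5 proves Theorem D and is independent of the rest.

### 1.6. Notation

We write $(t)_k=(t;q)_k=\prod_{i=0}^{k-1}(1-tq^i)$. For $k\ge0$ set
$$g_k(u,v)=\frac{(u-v)(u-vq)\cdots(u-vq^{k-1})}{(q)_k},\qquad g_k(t)=g_k(1,t)=\frac{(t)_k}{(q)_k},$$
and put $g_k=0$ for $k<0$. The set of partitions of length at most $n$ is $\mathbb Y^n$, and $\lambda\succ\mu$ means $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. The operator $\tau$ deletes the first term of a sequence, and a bar inverts every term. We put $\beta_r=1/b_r$. In Sections 2 and 3 all parameters are indeterminates.

## 2. Change of basis and the exchange relation

In this section we prove the one identity needed for Theorem A. We start from the $q$-Pfaff–Saalschütz sum [GR04, §1.7], and include its proof.

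**Lemma 2.1.** *For $l\ge0$,*
$$\sum_{j+k=l}g_j(x,a)\,g_k(w,x)\frac{(wy)_j}{(ay)_j}=g_l(w,a)\frac{(xy)_l}{(ay)_l}.\tag{2.1}$$

*Proof.* Call the summand $t_{j,k}$ and the sum $S_l$, so $S_0=1$. For $j+k=l$ we have
$$(w-aq^l)(1-xyq^l)=q^k(x-aq^j)(1-wyq^j)+(1-ayq^{l+j})(w-xq^k).$$
Multiplying by $t_{j,k}$ gives
$$(w-aq^l)(1-xyq^l)\,t_{j,k}=q^k(1-q^{j+1})(1-ayq^j)\,t_{j+1,k}+(1-ayq^{l+j})(1-q^{k+1})\,t_{j,k+1}.$$
Sum over $j+k=l$. On the right, each $t_{j,k}$ with $j+k=l+1$ receives the coefficient
$$q^k(1-q^j)(1-ayq^{j-1})+(1-ayq^{l+j})(1-q^k)=(1-q^{l+1})(1-ayq^l).$$
Thus $(w-aq^l)(1-xyq^l)S_l=(1-q^{l+1})(1-ayq^l)S_{l+1}$. The right side of (2.1) satisfies the same recursion. ∎

Fix $K\ge0$ and consider the following polynomials in $w$:
$$e_k^{x,y}(w)=\frac{g_k(w,x)\,g_{K-k}(wy)}{g_K(xy)},\qquad 0\le k\le K.$$
They are linearly independent, since $e_k^{x,y}(xq^j)$ is zero for $j<k$ and nonzero for $j=k$.

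**Lemma 2.2.** *With sums over $0\le k\le K$,*
$$e_l^{a,y}=\sum_k g_{l-k}(x,a)\frac{g_{K-l}(xy)}{g_{K-k}(ay)}\,e_k^{x,y},\qquad e_l^{x,\beta}=\sum_k g_{k-l}(y,\beta)\frac{g_l(xy)}{g_k(x\beta)}\,e_k^{x,y}.$$

*Proof.* For the first formula, replace $y$ by $yq^{K-l}$ in (2.1) and multiply by $\frac{g_{K-l}(wy)\,(xy)_{K-l}}{g_K(xy)\,(ay)_{K-l}}$. The second follows from the first by the symmetry $w^Ke_k^{x,y}(1/w)=e_{K-k}^{y,x}(w)$. ∎

Given integers $M,N\ge0$, define lower triangular matrices indexed by $K,L\in\mathbb Z_{\ge0}$:
$$\begin{aligned}
Z(K,L)&=g_{K-L}(xy),\\
P(K,L)&=g_{K-M}(x,a)\,g_{K-N}(y,\beta)\,\frac{g_{M-L}(x\beta)\,g_{N-L}(ya)}{g_{K-L}(a\beta)},\\
Q(K,L)&=g_{N-L}(x,a)\,g_{M-L}(y,\beta)\,\frac{g_{K-N}(x\beta)\,g_{K-M}(ya)}{g_{K-L}(a\beta)}.
\end{aligned}$$
The entries of $P$ and $Q$ are zero unless $M,N\in[L,K]$.

**Proposition 2.3.** $ZP=QZ$.

*Proof.* The $(K,L)$ entries of both products vanish unless $M,N\in[L,K]$. They do not change when $K,L,M,N$ are all lowered by $L$, so we may assume $L=0$.

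Use Lemma 2.2 to find the coefficient of $e_M^{x,y}$ in $e_N^{a,\beta}$ in two ways: through the basis $e^{a,y}$, and through the basis $e^{x,\beta}$. This gives
$$\sum_{l=0}^K \frac{g_{l-N}(y,\beta)\,g_N(ay)}{g_l(a\beta)}\cdot\frac{g_{l-M}(x,a)\,g_{K-l}(xy)}{g_{K-M}(ay)}=\sum_{k=0}^K \frac{g_{N-k}(x,a)\,g_{K-N}(x\beta)}{g_{K-k}(a\beta)}\cdot\frac{g_{M-k}(y,\beta)\,g_k(xy)}{g_M(x\beta)}.$$
After multiplication by $g_M(x\beta)g_{K-M}(ay)$, this reads $(ZP)(K,0)=(QZ)(K,0)$. ∎

## 3. Inhomogeneous spin $q$-Whittaker polynomials

In this section we recall the polynomials, normalized as in [Kor24], and prove Theorems A and B.

### 3.1. Definitions

One row of the vertex model of [BK21] admits at most one configuration with given boundary. Its weight is
$$\mathbb F_{\lambda/\mu}(x\mid\mathcal A,\mathcal B)=\prod_{r\ge1}\beta_{r-1}^{\lambda_r-\mu_r}\,\frac{g_{\lambda_r-\mu_r}(x,a_r)\,g_{\mu_r-\lambda_{r+1}}(x\beta_r)}{g_{\mu_r-\mu_{r+1}}(a_{r+1}\beta_r)},\tag{3.1}$$
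which is zero unless $\lambda\succ\mu$. Stacking rows gives the definition in several variables:
$$\mathbb F_{\lambda/\nu}(x_1,\dots,x_n\mid\mathcal A,\mathcal B)=\sum_\mu\mathbb F_{\lambda/\mu}(x_1\mid\mathcal A,\mathcal B)\,\mathbb F_{\mu/\nu}(x_2,\dots,x_n\mid\tau\mathcal A,\mathcal B).\tag{3.2}$$
We write $\mathbb F_\lambda=\mathbb F_{\lambda/\varnothing}$. The dual polynomials are
$$\mathbb F^*_{\lambda/\mu}(y_1,\dots,y_m\mid\mathcal A,\mathcal B)=\frac{\psi_\lambda(\mathcal A,\mathcal B)}{\psi_\mu(\tau^m\mathcal A,\mathcal B)}\,\mathbb F_{\lambda/\mu}(y_1,\dots,y_m\mid\mathcal A,\mathcal B),\qquad \psi_\lambda(\mathcal A,\mathcal B)=\prod_{r\ge1}\frac{(b_{r-1}/a_{r-1})^{\lambda_r}}{g_{\lambda_r-\lambda_{r+1}}(a_r/b_r)}.$$
They also satisfy (3.2), because the factors $\psi$ telescope. Substituting into (3.1) gives
$$\mathbb F^*_{\lambda/\nu}(y\mid\overline{\mathcal B},\overline{\mathcal A})=\prod_{r\ge1}\frac{\beta_r^{\nu_r}}{\beta_{r-1}^{\lambda_r}}\,\frac{g_{\lambda_r-\nu_r}(y,\beta_r)\,g_{\nu_r-\lambda_{r+1}}(ya_r)}{g_{\lambda_r-\lambda_{r+1}}(a_r\beta_r)}.\tag{3.3}$$

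### 3.2. Cauchy identity

Write $\mathbf x=(x_1,\dots,x_n)$ and $\mathbf y=(y_1,\dots,y_m)$. We work in $\mathcal R=\mathbb Q(\mathcal A,\mathcal B)[\mathbf y][[q,\mathbf x]]$, and *order* means order in $q,\mathbf x$. An identity in $\mathcal R$ is in particular an identity of formal power series in $q,\mathbf x,\mathbf y$.

**Theorem 3.1.** *For all partitions $\mu,\nu$ we have, in $\mathcal R$,*
$$\sum_\lambda\mathbb F_{\lambda/\mu}(\mathbf x\mid\mathcal A,\mathcal B)\,\mathbb F^*_{\lambda/\nu}(\mathbf y\mid\overline{\mathcal B},\overline{\mathcal A})=\prod_{i=1}^n\prod_{j=1}^m\Pi_{ij}\;\sum_\kappa\mathbb F^*_{\mu/\kappa}(\mathbf y\mid\overline{\mathcal B},\tau^n\overline{\mathcal A})\,\mathbb F_{\nu/\kappa}(\mathbf x\mid\mathcal A,\tau^m\mathcal B),$$
*where $\Pi_{ij}=\dfrac{(a_iy_j)_\infty(x_i\beta_j)_\infty}{(x_iy_j)_\infty(a_i\beta_j)_\infty}$.*

*Proof.* **Step 1: a finite identity.** Let $n=m=1$. Let $P_r,Q_r$ be the matrices $P,Q$ with $(M,N,a,\beta)=(\mu_r,\nu_r,a_r,\beta_r)$, and put
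$$C=\prod_{r\ge1}\frac{\beta_r^{\nu_r}\,\beta_{r-1}^{-\mu_r}}{g_{\mu_r-\mu_{r+1}}(a_{r+1}\beta_r)}.$$
By (3.1) and (3.3), the summands on the two sides of the theorem are
$$\mathcal L_\lambda=C\prod_{r\ge1}P_r(\lambda_r,\lambda_{r+1}),\qquad \mathcal M_\kappa=C\,g_{\nu_1-\kappa_1}(x,a_1)\,g_{\mu_1-\kappa_1}(y,\beta_1)\prod_{r\ge2}Q_r(\kappa_{r-1},\kappa_r).$$
The matrix $Z$ does not depend on $r$, so Proposition 2.3 gives
$$ZP_1P_2\cdots P_R=Q_1Q_2\cdots Q_RZ.$$
Choose $R$ with $\mu_R=\nu_R=0$, and take the $(K,0)$ entry for $K\ge\max(\mu_1,\nu_1)$. Every $\lambda\succ\mu$ has $\lambda_{R+1}=0$. On the right, $Q_R(\kappa_{R-1},\kappa_R)$ forces $\kappa_R=0$, and $Z(0,0)=1$. Therefore
$$\sum_\lambda g_{K-\lambda_1}(xy)\,\mathcal L_\lambda=\sum_\kappa\frac{g_{K-\nu_1}(x\beta_1)\,g_{K-\mu_1}(ya_1)}{g_{K-\kappa_1}(a_1\beta_1)}\,\mathcal M_\kappa.\tag{3.4}$$

**Step 2: $K\to\infty$.** We have $g_k(t)\equiv(t)_\infty/(q)_\infty$ modulo $q^k$. The factor $g_{\lambda_1-\mu_1}(x,a_1)$ gives $\mathcal L_\lambda$ order at least $\lambda_1-\mu_1-1$, and only finitely many $\lambda\succ\mu$ have a given first part. So $\sum_\lambda\mathcal L_\lambda$ converges, and the left side of (3.4) differs from $\frac{(xy)_\infty}{(q)_\infty}\sum_\lambda\mathcal L_\lambda$ by a series of order at least $K-\mu_1-1$.

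The right side runs over a fixed finite set of $\kappa$, and tends to $\frac{(x\beta_1)_\infty(ya_1)_\infty}{(q)_\infty(a_1\beta_1)_\infty}\sum_\kappa\mathcal M_\kappa$. This proves the case $n=m=1$.

**Step 3: several variables.** Define matrices indexed by partitions:
$$U_i^j(\lambda,\mu)=\mathbb F_{\lambda/\mu}(x_i\mid\tau^{i-1}\mathcal A,\tau^j\mathcal B),\qquad D_j^i(\nu,\lambda)=\mathbb F^*_{\lambda/\nu}(y_j\mid\tau^{j-1}\overline{\mathcal B},\tau^i\overline{\mathcal A}).$$
The entries in each column tend to zero in $\mathcal R$, so products of these matrices are defined and associative. Step 2 says that $D_j^{i-1}U_i^{j-1}=\Pi_{ij}\,U_i^jD_j^i$. Moving each $D$ past each $U$ gives
$$D_m^0\cdots D_1^0\,U_1^0\cdots U_n^0=\Big(\prod_{i,j}\Pi_{ij}\Big)\,U_1^m\cdots U_n^m\,D_m^n\cdots D_1^n.$$
By (3.2), the $(\nu,\mu)$ entry of this equality is the theorem. ∎

### 3.3. Vanishing and characterization

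This subsection follows [Kor24, §5.3]. For $\mu\in\mathbb Y^n$ let $\mathbf x_{\mathcal A}(\mu)=(a_1q^{\mu_1-\mu_2},\dots,a_nq^{\mu_n})$.

**Proposition 3.2.** *For $\mu\in\mathbb Y^n$, we have $\mathbb F_\lambda(\mathbf x_{\mathcal A}(\mu)\mid\mathcal A,\mathcal B)=0$ unless $\lambda\subseteq\mu$. For $\mu=\lambda$ the value is*
$$H_\lambda=\prod_{i=1}^n\beta_{i-1}^{\lambda_i}\ \frac{\prod_{1\le i\le k\le n}g_{m_k}(a_iq^{m_i},a_k)}{\prod_{1\le i<k\le n}g_{m_k}(a_k\beta_{k-i})}\ne0,\qquad m_i=\lambda_i-\lambda_{i+1}.$$

*Proof.* By (3.2), $\mathbb F_\lambda$ is a sum over chains $\lambda=\lambda^0\succ\lambda^1\succ\dots\succ\lambda^n=\varnothing$. The term of a chain contains $g_{d_i}(x_i,a_i)$, where $d_i=\lambda_1^{i-1}-\lambda_1^i$. So it vanishes at $\mathbf x_{\mathcal A}(\mu)$ unless $d_i\le\mu_i-\mu_{i+1}$ for all $i$. In that case
$$\lambda_i\le\lambda_1^{i-1}=d_i+\dots+d_n\le\mu_i.$$
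If $\lambda=\mu$, these are equalities, and interlacing gives $\lambda_{i+r}\le\lambda^i_r\le\lambda_1^{i+r-1}=\lambda_{i+r}$. Only one chain survives, and its term is $H_\lambda$. ∎

For $\mu\in\mathbb Y^n$ put
$$G_\mu=\prod_{i,r=1}^n\frac{(x_i\beta_r)_{\mu_r-\mu_{r+1}}}{(a_i\beta_r)_{\mu_r-\mu_{r+1}}}.$$
Let $\mathcal G^n_k$ be the $\mathbb Q(q,\mathcal A,\mathcal B)$-span of the $G_\mu$ with $|\mu|\le k$.

**Theorem 3.3.** *The families $\{\mathbb F_\lambda\}$ and $\{G_\lambda\}$, indexed by $\lambda\in\mathbb Y^n$ with $|\lambda|\le k$, are both bases of $\mathcal G^n_k$. In particular, $\mathbb F_\lambda$ is symmetric. It is the unique element of $\mathcal G^n_{|\lambda|}$ that equals $H_\lambda$ at $\mathbf x_{\mathcal A}(\lambda)$ and vanishes at all other $\mathbf x_{\mathcal A}(\mu)$ with $|\mu|\le|\lambda|$.*

*Proof.* In Theorem A take $m=n$ and $\mathbf y=\mathbf x_{\overline{\mathcal B}}(\mu)$. This substitution is continuous on $\mathcal R$. The right side becomes $G_\mu$. By Proposition 3.2 applied to $(\overline{\mathcal B},\overline{\mathcal A})$, the left side becomes $\sum_{\lambda\subseteq\mu}c_{\lambda\mu}\mathbb F_\lambda$ with $c_{\mu\mu}\ne0$. So the two families have the same span.

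The matrix $\big(\mathbb F_\lambda(\mathbf x_{\mathcal A}(\mu))\big)_{|\lambda|,|\mu|\le k}$ is triangular with nonzero diagonal. This gives both linear independence and uniqueness. ∎

## 4. Classification of interpolation symmetric polynomials

In this section we prove Theorem C. Let $\Bbbk$ be a field of characteristic zero, let $f_1,\dots,f_n:\mathbb Z_{\ge0}\to\Bbbk$, and put $\mho(\mu)=(f_1(\mu_1-\mu_2),\dots,f_n(\mu_n))$ for $\mu\in\mathbb Y^n$.

Following [Ok97], call $\mho$ *perfect* if for every $\lambda\in\mathbb Y^n$ there is a symmetric polynomial $F_\lambda$ of degree at most $|\lambda|$ with $F_\lambda(\mho(\lambda))\ne0$ and $F_\lambda(\mho(\mu))=0$ unless $\lambda\subseteq\mu$. By triangularity and a dimension count, the $F_\lambda$ with $|\lambda|\le k$ then form a basis of the symmetric polynomials of degree at most $k$, and each is unique up to a scalar.

Let $\{k\}=1+q+\dots+q^{k-1}$ and $\{k\}!=\{1\}\cdots\{k\}$. Summing over chains $\lambda=\lambda^0\succ\dots\succ\lambda^n=\varnothing$, define
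$$E_\lambda=\sum\ \prod_{i=1}^n\prod_{r=1}^{n-i+1}\frac{\{\lambda^i_r-\lambda^i_{r+1}\}!}{\{\lambda^{i-1}_r-\lambda^i_r\}!\,\{\lambda^i_r-\lambda^{i-1}_{r+1}\}!}\prod_{0\le j<\lambda^{i-1}_r-\lambda^i_r}\big(x_i-f_{r+i-1}(j)\big).$$
If $f_i(j)=c+a_iq^j$, then (3.1) gives
$$E_\lambda=(1-q)^{\lambda_1}\,\widetilde{\mathbb F}_\lambda(x_1-c,\dots,x_n-c).\tag{4.1}$$
Here $\widetilde{\mathbb F}_\lambda$, the interpolation $q$-Whittaker polynomial, is $\mathbb F_\lambda/\prod_r\beta_{r-1}^{\lambda_r}$ evaluated at $\beta_0=\beta_1=\dots=0$. If $q=1$ and $f_i(j)=c_i+jd$, then $E_\lambda$ is the branching formula for the interpolation elementary polynomial $\mathbb F^{el}_\lambda$ of [Kor24].

**Theorem 4.1.** *For $n\ge3$, the grid $\mho$ is perfect if and only if one of the following holds.*

1. *$f_i(k)=c+a_iq^k$, where $q$ and the $a_i$ are nonzero, $q$ is not a root of unity, and $a_i/a_j\notin q^{\mathbb Z}$ for $i\ne j$.*
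2. *$f_i(k)=c_i+kd$, where $d\ne0$ and $c_i-c_j\notin d\mathbb Z$ for $i\ne j$.*

*In both cases $F_\lambda$ is proportional to $E_\lambda$, with $q=1$ in the second case.*

*Proof.* The two cases together say that all values $f_i(k)$ are distinct and that $f_i(k)=T^k(f_i(0))$ for one affine map $T(z)=qz+d$.

**Sufficiency.** Since $f_1(k)-f_1(0)=\{k\}(f_1(1)-f_1(0))$, no $\{k\}$ with $k\ge1$ vanishes. So $E_\lambda$ is defined, and it has degree at most $|\lambda|$. When $q,d,f_i(0)$ are indeterminates, $E_\lambda$ is symmetric by (4.1) and Theorem 3.3. Hence it is symmetric after specialization.

The chain argument of Proposition 3.2 gives the required vanishing. At $\mho(\lambda)$ it leaves a single term, which is nonzero because the $f_i(k)$ are distinct.

**Necessity, Step 1: the values are distinct.** This divisibility argument is adapted from [Ok97], [Kor24]. The $F_\lambda$ separate the points $\mho(\mu)$, so each $f_i$ is injective.

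Let $\lambda\in\mathbb Y^r$ with $r\le n$, and set $x_i=f_i(0)$ for $i>r$ in $F_\lambda$. For $j<\lambda_r$, the result vanishes whenever $x_r=f_r(j)$ and each $x_i$, $i<r$, lies in the infinite set $f_i(\mathbb Z_{\ge0})$. By symmetry it is therefore divisible by
$$\prod_{i\le r}\prod_{j<\lambda_r}(x_i-f_r(j)).\tag{4.2}$$
Since $F_\lambda(\mho(\lambda))\ne0$, we get $f_i(\lambda_i-\lambda_{i+1})\ne f_r(j)$ for $i<r$ and $j<\lambda_r$. As $\lambda$ is arbitrary, all the values are distinct.

**Step 2: a Newton expansion.** Fix $l\ge0$. Put $h_i=f_i$ for $i<n$, and $h_n(j)=f_n(l+j)$. For $k\ge2$ take $\lambda=(l+k,l,\dots,l)$, and let $p$ be the quotient of $F_\lambda$ by (4.2) with $r=n$. Then $p$ is symmetric of degree at most $k$. It vanishes at $(h_1(m_1),\dots,h_n(m_n))$ when $|m|<k$, and does not vanish there for $m=(k,0,\dots,0)$.

The polynomials $\prod_i\prod_{j<m_i}(x_i-h_i(j))$ with $|m|\le k$ form a basis of all polynomials of degree at most $k$. Their values at these points form a triangular matrix with nonzero diagonal. Hence
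$$p=\sum_{|m|=k}\gamma_m\prod_{i}\prod_{j<m_i}(x_i-h_i(j)),\qquad\gamma_{(k,0,\dots,0)}\ne0.$$
Here $\gamma_m$ is the coefficient of $x^m$ in $p$, so it is symmetric in $m$. Normalize $\gamma_{(k,0,\dots,0)}=1$ and put $\gamma=\gamma_{(k-1,1,0,\dots,0)}$. The coefficient of the monomial $x_i^{k-1}$ in $p$ is
$$-\big(h_i(0)+\dots+h_i(k-1)\big)-\gamma\sum_{i'\ne i}h_{i'}(0),$$
and by symmetry it does not depend on $i$. So $h_i(0)+\dots+h_i(k-1)$ is an affine function of $h_i(0)$, the same function for every $i$. This is also true for $k=1$. Taking differences in $k$, we obtain affine maps $T_k$ with $h_i(k)=T_k(h_i(0))$ for all $i$.

**Step 3: varying $l$.** Since $n\ge3$, the map $T_k$ is determined by $f_1(0)\mapsto f_1(k)$ and $f_2(0)\mapsto f_2(k)$. It is therefore independent of $l$, and $f_n(l+k)=T_k(f_n(l))$ for all $k,l$. The affine maps $T_k$ and $T_1^k$ thus agree at the distinct points $f_n(0)$ and $f_n(1)$, so they are equal. Taking $l=0$ gives $f_i(k)=T_1^k(f_i(0))$. ∎

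## 5. Isomorphisms between tensor products

In this section we prove Theorem D, using only the action of the Chevalley generators.

### 5.1. The modules

Let $h=q^{1/2}$ be transcendental and $[k]=(h^k-h^{-k})/(h-h^{-1})$. Let $e^1,\dots,e^n$ be the unit vectors of $\mathbb Z^n$, and put $e^0=0$. Write $|X|=\sum_i X_i$ and $\langle X,Y\rangle=\sum_{i<j}X_iY_j$.

For generic $s$, the evaluation module $V(s)_z$ has a basis $v_I$, $I\in\mathbb Z_{\ge0}^n$. The following action, with $2\le r\le n$, fixes the basis in which the theorem is stated, and we take it as the definition:
$$\begin{aligned}
k_1v_I&=s^{-1}h^{-|I|-I_1}v_I,& x_1^+v_I&=s^{-1}h^{1-|I|}[I_1]v_{I-e^1},& x_1^-v_I&=\tfrac{1-s^2q^{|I|}}{h-h^{-1}}v_{I+e^1},\\
k_rv_I&=h^{I_{r-1}-I_r}v_I,& x_r^+v_I&=[I_r]v_{I+e^{r-1}-e^r},& x_r^-v_I&=[I_{r-1}]v_{I+e^r-e^{r-1}},\\
k_0v_I&=sh^{|I|+I_n}v_I,& x_0^+v_I&=z\tfrac{1-s^2q^{|I|}}{h-h^{-1}}v_{I+e^n},& x_0^-v_I&=(zs)^{-1}h^{1-|I|}[I_n]v_{I-e^n}.
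\end{aligned}$$
On a tensor product, $k_i$, $x_i^+$, $x_i^-$ act as $k_i\otimes k_i$, $\;x_i^+\otimes k_i+1\otimes x_i^+$, $\;x_i^-\otimes1+k_i^{-1}\otimes x_i^-$.

Put $V^a_b=V(a/b)_{ab}$. In $V^{a_1}_{b_1}\otimes V^{a_2}_{b_2}$ we use the basis
$$u_{I,J}=(b_1/a_1)^{|J|}h^{-\langle J,I\rangle}\,v_I\otimes v_J,$$
and $u'_{I,J}$ denotes the corresponding basis of a target module. Finally, set
$$\Gamma_t(X)=\frac{(t)_{|X|}}{\prod_i(q)_{X_i}},\qquad\Phi(X,Y;\alpha,\gamma)=\gamma^{|X|}q^{\langle X,Y\rangle}\frac{\Gamma_\alpha(X)\Gamma_\gamma(Y)}{\Gamma_{\alpha\gamma}(X+Y)}.$$
Both are defined to be zero if an argument has a negative entry.

### 5.2. Explicit expressions

**Theorem 5.1.** *For generic $a_1,a_2,b_1,b_2$, the module $V^{a_1}_{b_1}\otimes V^{a_2}_{b_2}$ is irreducible. The maps*
$$W^bu_{I,J}=\sum_{L+M=J}\Phi\big(L,M;\tfrac{a_2^2}{b_1^2},\tfrac{b_1^2}{b_2^2}\big)\,u'_{I+M,L},\qquad W^au_{I,J}=\sum_{M+K=I}\Phi\big(M,K;\tfrac{a_1^2}{a_2^2},\tfrac{a_2^2}{b_1^2}\big)\,u'_{K,J+M}$$
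*are isomorphisms from it onto $V^{a_1}_{b_2}\otimes V^{a_2}_{b_1}$ and $V^{a_2}_{b_1}\otimes V^{a_1}_{b_2}$, respectively.*

*Proof.* **Step 1: irreducibility.** We use the standard device of degenerating a spectral parameter in $V(s_1)_{z_1}\otimes V(s_2)_{z_2}$. The weight spaces are finite-dimensional and indexed by $I+J$. It suffices to show that $v_0\otimes v_0$ generates the module, and that its dual vector generates the graded dual under the transposed operators. The second property implies that every nonzero submodule contains $v_0\otimes v_0$.

For the first property we omit the generator $x_0^-$. On each weight space the property is then the nonvanishing of some minor, which is a polynomial in $s_1^{\pm1},s_2^{\pm1},z_1,z_2$. So it is enough to check it for $z_2=0$ and generic $s_1,s_2,z_1$.

There $x_0^+$ acts as $x_0^+\otimes k_0$. Together with $x_2^+,\dots,x_n^+$, it produces every $v_I\otimes v_0$. The operators $x_r^-\otimes1+k_r^{-1}\otimes x_r^-$, $1\le r\le n$, then produce every $v_I\otimes v_J$, by induction on the number of $x_r^-$ needed to reach $v_J$ from $v_0$. For the dual, put $z_2^{-1}=0$ and repeat the argument with the transpose of $x_i^\mp$ in place of $x_i^\pm$.

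The maps $W^a,W^b$ are nonzero and commute with the $k_i$. It remains to show that they commute with the $x_i^\pm$.

**Step 2: the generators.** Put $\alpha=a_2^2/b_1^2$ and $\gamma=b_1^2/b_2^2$. To the index vectors $I,J,L,M$ and their shifts attach the parameters $t=a_1^2/b_1^2,\ \alpha\gamma,\ \alpha,\ \gamma$, respectively. Define $\theta_0(X)=tq^{|X|}$, and $\theta_r(X)=q^{X_r}$ for $r\ge1$.

For a shift $\varepsilon=e^c-e^r$ with $c\ne r$ in $\{0,\dots,n\}$, write $\theta=\theta_r$ and set
$$\begin{aligned}
\mathsf X_\varepsilon u_{I,J}&=(1-\theta(I))\,u_{I+\varepsilon,J}+\theta(I)(1-\theta(J))\,u_{I,J+\varepsilon},\\
\mathsf Y_\varepsilon u_{I,J}&=\theta(J)(1-\theta(I))\,u_{I+\varepsilon,J}+\alpha^{|\varepsilon|}(1-\theta(J))\,u_{I,J+\varepsilon}.
\end{aligned}$$
Passing from the basis $v\otimes v$ to the basis $u$ multiplies a shift of $I$ by $h^{\langle J,\varepsilon\rangle}$, and a shift of $J$ by $(a_1/b_1)^{|\varepsilon|}h^{\langle\varepsilon,I\rangle}$. This gives the table below, where $N=I+J$, $\sigma=a_1a_2/(b_1b_2)$ and $2\le i\le n$. The last column is used in Step 3.

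| generator | operator | scalar factor | $(c_1,c_2)$ |
|---|---|---|---|
| $x_i^+$ | $\mathsf X_{e^{i-1}-e^i}$ | $h^{1-N_i}/(1-q)$ | $(\xi,1)$ |
| $x_1^+$ | $\mathsf X_{-e^1}$ | $\sigma^{-1}h^{2-\lvert N\rvert-N_1}/(1-q)$ | $(1,\eta)$ |
| $x_1^-$ | $\mathsf X_{e^1}$ | $1/(h-h^{-1})$ | $(1,\eta)$ |
| $x_i^-$ | $\mathsf Y_{e^i-e^{i-1}}$ | $h^{1-N_{i-1}}/(1-q)$ | $(1,\eta)$ |
| $x_0^+$ | $a_1^2\,\mathsf Y_{e^n}$ | $\sigma^{-1}/(h-h^{-1})$ | $(\xi,1)$ |
| $x_0^-$ | $a_1^{-2}\,\mathsf Y_{-e^n}$ | $h^{2-\lvert N\rvert-N_n}/(1-q)$ | $(\xi,1)$ |

Both maps preserve $N$ and $\sigma$, so the scalar factors can be ignored.

**Step 3: the map $W^b$.** In the target, the two tensor factors carry the parameters $\gamma a_1^2/b_1^2$ and $\alpha$, and the constant $\alpha$ in $\mathsf Y_\varepsilon$ becomes $\alpha\gamma$. In particular $\theta(I+M)=\theta(I)\theta(M)$ there.

Apply $W^b$ and the operator to $u_{I,J}$ in both orders, and compare the coefficients of $u'_{I+M,L}$, where $L+M=J+\varepsilon$. Since $\theta(J)=\theta(L)\theta(M-\varepsilon)$, the dependence on $I$ cancels. Writing $\Phi(L,M)$ for $\Phi(L,M;\alpha,\gamma)$, we must show that
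$$(1-\theta(J))\,\Phi(L,M)=p_1(1-\theta(M-\varepsilon))\,\Phi(L,M-\varepsilon)+p_2(1-\theta(L-\varepsilon))\,\Phi(L-\varepsilon,M).$$
Here $(p_1,p_2)=(1,\theta(M))$ for $\mathsf X_\varepsilon$, and $(p_1,p_2)=(\alpha^{-|\varepsilon|}\theta(L),\gamma^{|\varepsilon|})$ for $\mathsf Y_\varepsilon$.

Multiply by $\Gamma_{\alpha\gamma}(J)$, and use in each term the identity
$$\Gamma_t(X)\,(1-\theta_r(X))=\Gamma_t(X+\varepsilon)\,(1-\theta_c(X+\varepsilon)),$$
which holds for all $X\in\mathbb Z^n$. Every term then contains the factor $\gamma^{|L|}q^{\langle L,M\rangle}\Gamma_\alpha(L)\Gamma_\gamma(M)$. With $\xi=\theta_c(L)$ and $\eta=\theta_c(M)$, what remains is
$$1-\xi\eta=c_1(1-\eta)+c_2(1-\xi),\qquad c_1=p_1q^{-\langle L,\varepsilon\rangle},\quad c_2=p_2\gamma^{-|\varepsilon|}q^{-\langle\varepsilon,M\rangle}.$$
The pair $(c_1,c_2)$ is listed in the table. It is always $(\xi,1)$ or $(1,\eta)$, and in both cases the equation is true.

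**Step 4: the map $W^a$.** Let tildes refer to the parameters $(\tilde a_1,\tilde b_1,\tilde a_2,\tilde b_2)=(b_2^{-1},a_2^{-1},b_1^{-1},a_1^{-1})$, for which $\tilde\alpha=\alpha$. Let $X^\circ$ be $X$ written backwards, and define $\rho\,u_{I,J}=\alpha^{|I|}\tilde u_{J^\circ,I^\circ}$. Let $\rho'$ be the same map for the target of $W^a$. Directly from the definitions,
$$\rho^{-1}\widetilde{\mathsf Y}_{\varepsilon^\circ}\rho=\mathsf X_\varepsilon,\qquad\rho^{-1}\widetilde{\mathsf X}_{\varepsilon^\circ}\rho=\alpha^{-|\varepsilon|}\mathsf Y_\varepsilon,\qquad W^a=\rho'^{-1}\widetilde W^b\rho.$$
Reversal exchanges the $\mathsf X$-shifts and the $\mathsf Y$-shifts of the table. So by Step 3, $W^a$ intertwines the operators $\mathsf X_\varepsilon$ and $\alpha^{-|\varepsilon|}\mathsf Y_\varepsilon$ for the listed shifts. Since $a_1^2\alpha$ is symmetric in $a_1,a_2$, it also intertwines $a_1^{2|\varepsilon|}\mathsf Y_\varepsilon$. ∎
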